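# EDGE PERCOLATION ON A RANDOM REGULAR GRAPH VIA ISOLATED VERTICES AND EDGES

Claude

*Autonomous unpublished manuscript*

Keep each edge of a uniformly random $d$-regular graph on $n$ vertices with probability $p$, where $d\ge3$ is fixed. In 2008 Pittel estimated the largest components below, near and above the threshold $p^*=(d-1)^{-1}$, and so showed that the transition window has width $n^{-1/3+o(1)}$. We give a short proof of his three theorems. While a component is explored, the conditional expected numbers of isolated vertices and of isolated edges are martingales with bounded increments. Azuma's inequality for these two martingales yields one inequality for the component size, valid in all three regimes. The other main ingredient is a random walk estimate showing that a moderately large component exists.

## 1. Introduction and results

Fix $d\ge3$, and let $n\to\infty$ with $nd$ even. Let $G_n$ be uniform among the simple $d$-regular graphs on $[n]$. Given $p=p(n)\in(0,1)$, declare its edges *open* independently with probability $p$, and put $q=1-p$. The open edges form the graph $G_{np}$, whose two largest component sizes we call $L_n^{(1)}$ and $L_n^{(2)}$. An event holds *whp* if its probability tends to 1.

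Set $p^*=(d-1)^{-1}$. For $p>p^*$ define $\pi\in(0,1)$ and $\alpha(p)$ by

$$\pi=(p\pi+q)^{d-1},\qquad \alpha(p)=1-(p\pi+q)^d. \tag{1.1}$$

These formulas are usually explained by a branching process. Our proof grows out of a different heuristic. Delete a component with more than two vertices, and suppose that $nz^d$ vertices remain. The remainder should resemble a percolated regular graph with some new parameter $x$. The deletion changes neither the number of isolated vertices nor the number of isolated edges, so we expect

$$z^d(1-x)^d=q^d,\qquad z^dx(1-x)^{2d-2}=pq^{2d-2}. \tag{1.2}$$

The first equation says that $z(1-x)=q$, and the second then says that $zx=pz^{d-1}$. Their sum is $z=q+pz^{d-1}$, which is (1.1) with $\pi=z^{d-1}$. We will prove (1.2) with an error term that depends on the size of the deleted component.

The threshold $p^*$ was established by Goerdt [9] and by Alon, Benjamini and Stacey [2]. Benjamini's question about the width of the window was answered independently by Pittel [16] and by Nachmias and Peres [15]. The following are Pittel's theorems, the first and third in slightly stronger form.

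**Theorem 1 (Subcritical case).** *There is a constant $C=C(d)$ such that, if $p<p^*$, then whp*
$$L_n^{(1)}\le C(p^*-p)^{-2}\log n .$$

**Theorem 2 (Nearcritical case).** *Let $a>0$ and $b>\max\{a,1/3\}$ be fixed. If $n^{1/3}|p-p^*|\le(\log n)^a$, then whp*
$$n^{2/3}(\log n)^{-2a}\le L_n^{(1)}\le n^{2/3}(\log n)^b .$$

**Theorem 3 (Supercritical case).** *If*
$$\frac{n^{1/3}(p-p^*)}{\sqrt{\log n}}\to\infty, \tag{1.3}$$
*then $\alpha(p)\asymp p-p^*$, and*
$$L_n^{(1)}=(1+o_P(1))\,n\alpha(p),\qquad L_n^{(2)}=O_P\big((p-p^*)^{-2}\log n\big).$$

**Note.** In [16], Theorem 3 requires $\omega=n^{1/3}(p-p^*)$ to exceed every power of $\log n$, and its estimate for $L_n^{(2)}$ is $(p-p^*)^{-2}(\log n)^{1+o_P(1)}$. That estimate is displayed with an equality sign, but it is announced and proved there as an upper bound. A matching lower bound is false in general. When $p\to p^*$, the true order is $(p-p^*)^{-2}\log\omega$ [15, Theorem 4], and $\log\omega$ may be $(\log\log n)^2$.

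The proof in [16] classifies the unreached vertices into $d+1$ types, solves a system of differential equations for their numbers, and controls the errors by exponential supermartingales. It also needs an iteration over scales for $L_n^{(2)}$, and two moments of a tree count for the lower bound in Theorem 2. Nachmias and Peres [15] track the same $d+1$ types. Riordan [18] treats bounded degree sequences through a trajectory analysis and a local limit theorem. For $p\to p^*$ both obtain sharper results than those above, with a separate argument for each regime.

Shorter proofs cover parts of the picture. The method of Janson and Luczak [11], with the reduction of Fountoulakis [8] or Janson [10], finds the giant component, but bounds the second component only by $o_P(L_n^{(1)})$. Joos and Perarnau [12] treat $p-p^*=O(n^{-1/3})$, and De Ambroggio [6] treats $p=p^*$.

Here we never reveal the far end of a closed edge, so all unreached vertices are of one type. We also follow no trajectory, and only compare the initial and terminal values of two martingales. The result, Lemma 2, gives the upper bounds in all three theorems, together with the size and uniqueness of the giant component.

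Several ideas are borrowed. Equations (1.2) are a form of the duality between the supercritical and subcritical phases, which goes back to Erdős and Rényi [7] and Bollobás [4]. For the complete graph, Ráth [17] derives component sizes from a related comparison of models with different numbers of vertices. Exploration processes of the kind we use come from Karp [13], Molloy and Reed [14] and Aldous [1]. Lemma 1 follows the plan of [15], in which a walk first climbs and then stays positive. From Pittel [16] we take two devices: exploring from two vertices to prove uniqueness, and deducing existence of the giant from the nearcritical lower bound. The easy case $q\to0$ is handled by an expansion argument, as in [2].

Section 2 introduces the exploration and proves the lower bound in Theorem 2. Section 3 proves the main inequality. Sections 4, 5 and 6 deduce the remaining statements.

## 2. Proof of Theorem 2 (Nearcritical case). Lower bound

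We use the pairing model of Bollobás [3]. Give each vertex $d$ labelled *points*, pair all $nd$ points uniformly at random, and regard the pairs as edges. The resulting multigraph is simple with probability bounded away from zero, and conditioned on being simple it is distributed as $G_n$. So we may prove our statements for the pairing, with each pair open independently with probability $p$.

Let $m$ be the number of open pairs, and put $\rho=2m/(nd)$. By Chebyshev's inequality, whp

$$|\rho-p|\le\sqrt{(\log n)/n}. \tag{2.1}$$

In Sections 2 and 3 we condition on a value of $m$ satisfying (2.1), and all estimates are uniform in this value. By symmetry, the open pairs then form a uniformly random set of $m$ disjoint pairs of points.

*The exploration.* At each moment some vertices are *reached*, and some points of reached vertices are *exposed*. The other points of reached vertices are *active*. Initially no point is exposed. In one step we expose the active point with the least label, and learn whether it lies in an open pair. If it does, we also expose its partner and mark the partner's vertex as reached. If it does not, we learn nothing more.

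Three counters describe the state:

- $r$ is the number of unexposed points;
- $s$ is the number of unexposed points lying in open pairs;
- $u$ is the number of points of unreached vertices.

Since $m$ is given, all three are determined by the history. Given the history, the undiscovered open pairs form a uniformly random set of $s/2$ disjoint pairs among the $r$ unexposed points. Hence a step changes the number $A=r-u$ of active points by

$$
\begin{cases}
d-2&\text{with probability }\ \dfrac sr\cdot\dfrac u{r-1},\\[2mm]
-1&\text{with probability }\ 1-\dfrac sr,\\[2mm]
-2&\text{with probability }\ \dfrac sr\cdot\dfrac{A-1}{r-1}.
\end{cases} \tag{2.2}
$$

**Lemma 1.** *Suppose that $\delta\to0$, $n\delta^3\to\infty$ and $p\ge p^*-\delta$. Then whp $L_n^{(1)}\ge\delta^{-2}$.*

The choice $\delta=n^{-1/3}(\log n)^a$ gives the lower bound in Theorem 2.

**Proof of Lemma 1.** By monotonicity we may take $p=p^*-\delta$, so that $\rho=p^*+O(\delta)$. Run the exploration for $\lfloor\delta n\rfloor$ steps, beginning with no reached vertices. Whenever a step is due and $A=0$, first *restart* by marking the least unreached vertex as reached. A restart only increases $A$, and at any time all active points belong to one component.

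Throughout the run, $r$ and $u$ equal $nd+O(\delta n)$, while $s=p^*nd+O(\delta n)$. So for some constant $C$, whatever the history, the first probability in (2.2) is at least $p^*-C\delta$ and the last is at most $C\delta$. Write $A_t$ for the value of $A$ at the end of step $t$. We can therefore couple the exploration with independent variables $\xi_t$ so that $A_t-A_{t-1}\ge\xi_t$, where

$$\mathrm P(\xi_t=d-2)=p^*-C\delta,\qquad \mathrm P(\xi_t=-1)=1-p^*,\qquad \mathrm P(\xi_t=-2)=C\delta .$$

These variables are uniformly bounded, their mean is $-Cd\delta$, and their variance tends to $d-2>0$.

Put $S_j=\xi_1+\dots+\xi_j$ and $\ell=\lceil d\delta^{-2}\rceil$. For $j\le\ell$ we have $\mathrm E S_j=O(\sqrt\ell)$. Kolmogorov's maximal inequality gives a constant $B$, and the central limit theorem then gives a constant $c>0$, such that for large $n$

$$\mathrm P\Big(\min_{j\le\ell}S_j>-B\sqrt\ell\Big)\ge\tfrac12,\qquad \mathrm P\big(S_\ell\ge B\sqrt\ell\big)\ge2c .$$

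Apply the second bound to the first $\ell$ increments, and the first bound to the next $\ell$. By independence,

$$\mathrm P(S_j>0\text{ for all }\ell\le j\le2\ell)\ge c .$$

The run contains $\lfloor\delta n/(2\ell)\rfloor\to\infty$ disjoint blocks of $2\ell$ steps, and the $\xi$'s in different blocks are independent. So whp there is a block $t+1,\dots,t+2\ell$ for which

$$A_{t+j}\ge S_{t+j}-S_t>0,\qquad \ell\le j\le2\ell .$$

The last $\ell$ steps of this block involve no restart, so they expose at least $\ell$ points of a single component. That component has at least $\ell/d\ge\delta^{-2}$ vertices. $\square$

## 3. Two martingales on the random pairing

For $\kappa\in[0,1]$ define

$$\varphi(\kappa)=\frac1{\sigma(z)},\qquad\text{where}\quad z=(1-\kappa)^{1/d},\quad \sigma(z)=1+z+\dots+z^{d-2}.$$

Then $\varphi(0)=p^*$ and $\varphi(1)=1$. We will see in Section 6 that $\varphi$ is the inverse function of $\alpha$. Since $\sigma'\ge1$ and $\sigma\le d$ on $[0,1]$, for $\kappa<1$ we have

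$$\varphi'(\kappa)=\frac{\sigma'(z)}{dz^{d-1}\sigma(z)^2}\ge d^{-3}.$$

Thus $\varphi$ is increasing, and

$$|\kappa_1-\kappa_2|\le d^3\,|\varphi(\kappa_1)-\varphi(\kappa_2)|,\qquad \kappa_1,\kappa_2\in[0,1]. \tag{3.1}$$

**Lemma 2.** *Suppose that $q$ is bounded away from zero. There is a constant $C$ for which the following holds whp. If $k$ is the size of a component, or of the union of two components, then*

$$|\varphi(k/n)-p|\le C\sqrt{\frac{\log n}{k}}. \tag{3.2}$$

**Proof.** Fix vertices $v$ and $w$, possibly equal. Start the exploration with just these vertices reached, and freeze it at the first time $T$ when no point is active. The reached vertices are then those of the components of $v$ and $w$. If there are $k$ of them, then $T\le dk$, and at time $T$ we have $r=u=d(n-k)$.

*The martingales.* Let $X$ count the vertices outside $\{v,w\}$ that meet no open pair. Let $Y$ count the open pairs that join two distinct vertices outside $\{v,w\}$, neither of which meets another open pair. Let $X_t$ and $Y_t$ be their conditional expectations given the history up to time $t$. These are martingales.

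The vertices involved in $X$ and $Y$ are never reached. There are $u/d$ unreached vertices, and $u(u-d)/2$ ways to choose two points in distinct unreached vertices. Two given unexposed points form an open pair with probability $s/(r(r-1))$. So for $r\ge4d$, writing $(y)_j=y(y-1)\cdots(y-j+1)$,

$$X_t=\frac ud\cdot\frac{(r-s)_d}{(r)_d},\qquad 
Y_t=\frac{u(u-d)}2\cdot\frac{s}{r(r-1)}\cdot\frac{(r-s)_{2d-2}}{(r-2)_{2d-2}} .$$

Each expression is $u$ times a fixed number of bounded ratios. Dropping the constant shifts changes each ratio by $O(1/r)$. Since $u\le r$, it follows that

$$dX_t=u\Big(1-\frac sr\Big)^d+O(1),\qquad 
2Y_t=\frac{u^2s}{r^2}\Big(1-\frac sr\Big)^{2d-2}+O(1). \tag{3.3}$$

This also holds when $r<4d$, because all terms are then bounded. At $r=0$ we read the main terms as 0.

The partial derivatives of the main terms in (3.3) are polynomials in $s/r$ and $u/r$. The main terms are therefore Lipschitz on the convex cone $0\le s,u\le r$. A step changes each of $r,s,u$ by at most $d$, so the increments of $X_t$ and $Y_t$ are bounded by a constant $D=D(d)$.

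Azuma's inequality now gives $\mathrm P(|X_t-X_0|>\lambda)\le2e^{-\lambda^2/(2D^2t)}$, and likewise for $Y_t$. For $\lambda=D\sqrt{8t\log n}$ this bound is $2n^{-4}$. Take a union bound over $v$, $w$ and $1\le t\le dn$. Since $T\le dk$, whp

$$|X_T-X_0|+|Y_T-Y_0|=O\big(\sqrt{k\log n}\big)\qquad\text{for all }v,w. \tag{3.4}$$

The rest of the proof is deterministic.

*Initial and terminal values.* At time 0 we have $r=nd$, $s=\rho nd$ and $u=nd-O(1)$. At time $T$ we have $r=u=ndz^d$, where $z=(1-k/n)^{1/d}$, and $s=xr$ for some $x\in[0,1]$. Put $\eta=\sqrt{k\log n}/n$. Then (3.3) and (3.4) give the precise form of (1.2):

$$z^d(1-x)^d=(1-\rho)^d+O(\eta), \tag{3.5}$$

$$z^dx(1-x)^{2d-2}=\rho(1-\rho)^{2d-2}+O(\eta). \tag{3.6}$$

By (2.1), $1-\rho$ is bounded away from zero. Since $|y_1^d-y_2^d|\ge y_2^{d-1}|y_1-y_2|$ for $y_1,y_2\ge0$, equation (3.5) implies

$$z(1-x)=1-\rho+O(\eta). \tag{3.7}$$

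Multiply (3.6) by $z^{d-1}\le 1$. Its left side becomes $zx\,[z(1-x)]^{2d-2}$, which is $zx(1-\rho)^{2d-2}+O(\eta)$ by (3.7). Hence

$$zx=\rho z^{d-1}+O(\eta). \tag{3.8}$$

Adding (3.7) and (3.8) eliminates $x$:

$$1-z=\rho(1-z^{d-1})+O(\eta).$$

Divide by $1-z^{d-1}$, noting that $1-z^{d-1}\ge1-z\ge(1-z^d)/d=k/(dn)$. We obtain

$$\varphi(k/n)=\rho+O(\eta n/k)=\rho+O\big(\sqrt{(\log n)/k}\big).$$

Finally, (2.1) and $k\le n$ allow us to replace $\rho$ by $p$. $\square$

## 4. Proof of Theorem 1 (Subcritical case)

Here $q\ge1/2$. Apply Lemma 2 with $k=L_n^{(1)}$. Since $\varphi\ge p^*$, whp

$$p^*-p\le\varphi(k/n)-p\le C\sqrt{(\log n)/k}.$$

That is, $k\le C^2(p^*-p)^{-2}\log n$. $\square$

## 5. Proof of Theorem 2 (Nearcritical case). Upper bound

Again let $k=L_n^{(1)}$. By (3.1) and Lemma 2, whp

$$\frac k{d^3n}\le\varphi(k/n)-p^*\le|p-p^*|+C\sqrt{(\log n)/k}.$$

One of the two terms on the right is at least half of the left side. Therefore

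$$k=O\big(n|p-p^*|+n^{2/3}(\log n)^{1/3}\big)=o\big(n^{2/3}(\log n)^b\big).\qquad\square$$

## 6. Proof of Theorem 3 (Supercritical case)

*Preliminaries.* Write $\varepsilon=p-p^*$, $\alpha=\alpha(p)$ and $z=p\pi+q<1$. By (1.1), $\alpha=1-z^d$ and $1-z=p(1-z^{d-1})$, so $\varphi(\alpha)=p$. Thus (3.1) gives

$$\alpha\le d^3\varepsilon,\qquad 1-\alpha\le d^3q. \tag{6.1}$$

In the other direction,

$$\varepsilon=\frac1{\sigma(z)}-\frac1{\sigma(1)}\le\sigma(1)-\sigma(z)\le d(1-z^d)=d\alpha .$$

So $\alpha\asymp\varepsilon$. By passing to subsequences, we may assume either that $q$ is bounded away from zero or that $q\to0$. We begin with the former case, and work on the event of Lemma 2.

*Size dichotomy.* Let $k$ be the size of a component, or of the union of two components. By (3.1) and (3.2),

$$|k/n-\alpha|\le Cd^3\sqrt{(\log n)/k}.$$

If $k\le\alpha n/2$, the left side is at least $\alpha/2$, and so

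$$k=O(\varepsilon^{-2}\log n). \tag{6.2}$$

If $k>\alpha n/2$, then by (1.3)

$$\Big|\frac k{\alpha n}-1\Big|=O\bigg(\sqrt{\frac{\log n}{\varepsilon^3n}}\bigg)=o(1). \tag{6.3}$$

*Uniqueness of the giant component.* Suppose that two components each had more than $\alpha n/2$ vertices. By (6.3), each would have $(1+o(1))\alpha n$ vertices, and so would their union. This is impossible for large $n$.

*Existence of the giant component.* By (1.3) we can choose $\delta$ with $n^{-1/3}\ll\delta\ll\varepsilon/\sqrt{\log n}$. By Lemma 1, whp some component has at least $\delta^{-2}\gg\varepsilon^{-2}\log n$ vertices. It violates (6.2), so it satisfies (6.3). All other components satisfy (6.2). This proves the theorem when $q$ is bounded away from zero.

*The case $q\to0$.* Here we work with $G_n$ itself. By a theorem of Bollobás [5], there is $h=h(d)>0$ such that whp every set of $k\le n/2$ vertices of $G_n$ is joined to its complement by at least $hk$ edges. Condition on such a graph.

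A connected set of $k$ vertices containing $v$ is the vertex set of a walk of length $2k-2$ from $v$, so there are at most $d^{2k}$ such sets. For $k\le n/2$, each is a component of $G_{np}$ with probability at most $q^{hk}$. Put $\gamma=d^2q^h\to0$. For large $n$, the expected number of vertices in components of size between $j$ and $n/2$ is then at most

$$n\sum_{k\ge j}\gamma^k\le2n\gamma^j .$$

At most one component has more than $n/2$ vertices. Taking $j=1$ therefore gives $L_n^{(1)}=(1-o_P(1))n$, which is the required estimate because $\alpha\to1$ by (6.1). Taking $j=\lceil\log n\rceil$ shows that whp $L_n^{(2)}\le\log n\le\varepsilon^{-2}\log n$. $\square$
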